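\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of supersimplicity for countable imaginary simple unidimensional theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\CC{{\cal C}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SU}{SU}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shami's theorem that unidimensionality implies supersimplicity for countable simple theories with elimination of hyperimaginaries. It needs only the forking calculus and canonical bases, and its main step is an elementary construction with algebraic closure and the quantifier $\exists^\infty$.
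\end{abstract}

\section{Introduction}

A simple theory is unidimensional if no two non-algebraic types are orthogonal. The notion comes from the study of uncountable categoricity, and Shelah asked whether a stable theory with this property must be superstable. Hrushovski showed that it must, first for countable languages \cite{H0} and then for all languages \cite{H1}. Pillay \cite{P} carried the countable argument over to simple theories that eliminate hyperimaginaries and have the weak non finite cover property. Shami \cite{S} removed the last hypothesis, and his theorem is the one reproved here.

The difficulty is to find a weakly minimal definable set. The arguments of \cite{H0} and \cite{P} apply Baire category to a topology defined by forking. For a theory that is not known to be low, this topology is not known to be Baire, and the proof in \cite{S} takes a long detour. It uses the first-order extension property of \cite{BPV} to show that the forking topology is closed under projections, so that the results of \cite{S2} on analyzability apply. It then proves a dichotomy for essentially 1-based types, develops stable independence and two associated ranks, and studies the fibers of $\tilde\tau^f$-sets. The later papers \cite{S3,S4,S5} extend parts of this proof using the same apparatus.

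None of these tools is needed below. Call a sequence \emph{strict} if no term is algebraic over the earlier ones. If a term of a strict sequence is algebraic over the earlier terms together with an element $e$, then the type of $e$ forks at that term. Elimination of hyperimaginaries allows us to work with this kind of forking alone. Strictness is type-definable in every theory, so compactness applies without lowness. Moreover, once $\exists^\infty$ is eliminated, the existence of a strict solution of a formula is a first-order property of its parameters. Assuming that there is no weakly minimal set, we insert terms into a finite strict sequence $\omega$ times. The last term of the resulting sequence has no non-algebraic element of finite rank in its algebraic closure, and this contradicts unidimensionality.

Two ideas in the construction come from earlier work. The diagonalization over definable functions $f$, with new parameters placed just before the point at which $f(a)$ becomes algebraic, follows the proof of \cite[Theorem 9.4]{S}. The passage from forking to algebraicity is the argument by which forking agrees with thorn-forking in simple theories that eliminate hyperimaginaries; see \cite{EO,A}. Our contribution is to combine them in Section 4. Sections 2 and 3 contain known material. Apart from the textbook facts of Section 2.1, we prove all of it, so the argument depends on no earlier theorem about unidimensional theories.

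Throughout, $T$ is a complete simple theory with infinite models and $\CC$ is its monster model. We work in $\CC^{eq}$, write $L$ for its language, and identify a model $M$ with $M^{eq}$. Finite tuples are regarded as elements, $A,B,C$ are small sets, and definable sets may have parameters. Our reference for forking is \cite{W}.

\section{Preliminaries}

As in \cite{S}, we call $T$ \emph{imaginary} if it eliminates hyperimaginaries, that is, if every hyperimaginary is interdefinable with a set of elements of $\CC^{eq}$. A formula $\chi(u,\bar v)\in L$ is \emph{algebraic in $u$} if $\forall\bar v\,\exists^{\leq k}u\,\chi(u,\bar v)$ holds for some $k<\omega$. Every instance of $e\in\acl(\bar b)$ is witnessed by such a formula.

\subsection{Rank and canonical bases}

The $\SU$-rank does not increase when a type is extended, and is preserved by non-forking extensions. If every element has ordinal rank over $\emptyset$, then $T$ is supersimple. We use the Lascar inequalities \cite[Chapter 5]{W} in the following form.

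\begin{fact}\label{lascar}
If $\SU(a/A)$ and $\SU(b/Aa)$ are finite, then so is $\SU(ab/A)$. If $b\in\acl(Aa)$, then $\SU(b/A)\leq\SU(a/A)$. Hence the elements of finite rank over $A$ form an algebraically closed class.
\end{fact}

There is always a type of rank 1. To find one, start with a non-algebraic type and pass to non-algebraic forking extensions for as long as possible, taking unions at limit stages. The unions remain non-algebraic, and by local character the process stops. An infinite $A$-definable set $D$ is \emph{weakly minimal} (over $A$) if $\SU(c/A)\leq1$ for all $c\in D$.

\begin{fact}\label{cb}
Assume $T$ is imaginary. Let $A\subseteq B$, and let $r$ be a complete type over $B$, possibly in infinitely many variables, that forks over $A$. Then there are $d\in\acl(B)\setminus\acl(A)$ and realizations $c_1,\dots,c_n$ of $r$, independent over $B$, with $d\in\dcl(c_1\dots c_n)$.
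\end{fact}

Indeed, let $c\models r$ and let $E$ be the canonical base of the Lascar strong type of $c$ over $B$. Then $E$ is bounded over $B$, we have $c\ind_E B$, and $E$ is definable over any Morley sequence in that Lascar strong type (\cite{HKP}, \cite[Chapter 3]{W}). Since $T$ is imaginary, $E$ may be taken to be a subset of $\acl(B)$. It is not contained in $\acl(A)$, because $r$ forks over $A$, and any $d\in E\setminus\acl(A)$ will do.

\subsection{Unidimensionality}

Types $p\in S(A)$ and $q\in S(B)$ are \emph{non-orthogonal} if there are $C\supseteq A\cup B$, $a\models p$ and $b\models q$ such that $a\ind_A C$, $b\ind_B C$, and $a$ forks with $b$ over $C$. Unidimensionality means that this holds for all non-algebraic $p$ and $q$. It does not matter whether imaginary types are included in the definition \cite[Claim 5.2]{S1}:

\begin{remark}\label{eq}
If any two non-algebraic real types are non-orthogonal, then so are any two non-algebraic types in $\CC^{eq}$.
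\end{remark}

\begin{proof}
Let $p=\tp(e/A)$ be non-algebraic, and let $a$ be a real tuple with $e\in\dcl(a)$. There is a model $M\supseteq A$ with $e\ind_A M$ such that, for all $C\supseteq M$, $e\ind_M C$ implies $a\ind_M C$. Otherwise we could build a chain of $|T|^+$ models, all independent from $e$ over $A$, along which the type of $a$ forks at every step.

The real type $p'=\tp(a/M)$ is non-algebraic. Suppose $C,a',b$ witness that it is non-orthogonal to a type $q$, and choose $e'$ with $a'e'\equiv_M ae$. Then $e'\ind_A C$. Also $e'$ forks with $b$ over $C$, since otherwise $e'\ind_M Cb$ and hence $a'\ind_M Cb$. So $p$ is non-orthogonal to $q$. Apply this reduction to each of the two given types in turn.
\end{proof}

\section{Two consequences of unidimensionality}

In this section $T$ is imaginary and unidimensional, and its language may have any size. We show that $T$ eliminates $\exists^\infty$, and that a single weakly minimal set makes all ranks finite. The first lemma is the usual construction of an internal type. The second is a version of \cite[Fact 2.3]{S} and \cite[Proposition 3.4.9]{W}.

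\begin{lemma}\label{internal}
Let $a\notin\acl(A)$ and let $q$ be a non-algebraic complete type over some set. Then there are $e\in\acl(Aa)\setminus\acl(A)$, $B\supseteq A$ and $c_1,\dots,c_n$ such that $e\ind_A B$, $e\in\dcl(Bc_1\dots c_n)$, and each $\tp(c_i/B)$ extends an $A$-conjugate of $q$.
\end{lemma}

\begin{proof}
The types $\tp(a/A)$ and $q$ are non-orthogonal. So, after replacing $q$ by an $A$-conjugate, we have a set $C$ containing $A$ and the domain of $q$, and some $c\models q$, such that $a\ind_A C$ and $a$ forks with $c$ over $C$. Then $\tp(Cc/Aa)$ forks over $A$. Fact \ref{cb} gives $e\in\acl(Aa)\setminus\acl(A)$ and realizations $C_1c_1,\dots,C_nc_n$ of this type, independent over $Aa$, over which $e$ is definable. Put $B=C_1\cup\dots\cup C_n$. The $C_i$ are independent over $Aa$ and each is independent from $a$ over $A$. By transitivity $a\ind_A B$, and so $e\ind_A B$.
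\end{proof}

\begin{lemma}\label{cover}
Let $D$ be an infinite $A$-definable set and let $a\notin\acl(A)$. Then some $e\in\acl(Aa)\setminus\acl(A)$ lies in an $A$-definable set $Y$ such that
\[
\models\exists w\ \forall y\in Y\ \exists\bar z\in D^m\ \chi(y,\bar z,w) \tag{$*$}
\]
for some $m$ and some $\chi\in L$ algebraic in $y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{internal} to a non-algebraic type over $A$ that contains the formula defining $D$. We get $e\in\acl(Aa)\setminus\acl(A)$, an element $b$ with $b\ind_A e$, and $\bar c\in D^n$ with $e\in\dcl(b\bar c)$. Let $p=\tp(e/A)$. It suffices to find a small set $B$ such that all realizations of $p$ lie in $\acl(B\cup D)$. For then, by compactness, a single formula algebraic in $y$ witnesses this for all solutions of some formula of $p$, and these solutions form the set $Y$.

Suppose there is no such $B$. Then we can choose realizations $e_i$ of $p$, for $i<\omega$, with
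\[
e_i\notin\acl(A\cup\{e_j\mid j<i\}\cup D)\quad\text{for all }i.
\]
This requirement is type-definable over $A$ and passes to subsequences. By Ramsey's theorem and compactness it is met by an $A$-indiscernible sequence $(e_i\mid i<|T|^+)$ with $e_0=e$. Since $\tp(b/Ae)$ does not divide over $A$, there is $b'$ with $b'e_i\equiv_A be$ for all $i$. Choose $\bar c_i\in D^n$ with $e_i\in\dcl(b'\bar c_i)$, and let $A_i=A\cup\{e_j,\bar c_j\mid j<i\}$. By local character, $b'\ind_{A_i}e_i\bar c_i$ for some $i$. Then $e_i\ind_{A_i\bar c_i}b'$, so $e_i\in\acl(A_i\bar c_i)$. This contradicts the requirement on $e_i$.
\end{proof}

The next result is due to Shami \cite{S1}, who proved it without elimination of hyperimaginaries. We derive it by the classical argument with Vaughtian pairs.

\begin{corollary}\label{infty}
$T^{eq}$ eliminates $\exists^\infty$.
\end{corollary}

\begin{proof}
Otherwise there are $\phi(x,y)\in L$ and $b_k$, for $k<\omega$, such that $\phi(x,b_k)$ has finitely many, but more than $k$, solutions. Take a model containing all the $b_k$ and a proper elementary extension of it. Let $M\prec N$ be their ultrapowers by a non-principal ultrafilter on $\omega$, embedded in $\CC$, and let $b\in M$ be the class of $(b_k)$. By \L o\'s's theorem $M\neq N$, the set $D$ defined by $\phi(x,b)$ is infinite, and $D\cap N\subseteq M$.

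Apply Lemma \ref{cover} with $A=M$ and $a\in N\setminus M$. The resulting element $e$ lies in $N\setminus M$. As $(*)$ is a sentence over $M$, it has a witness $b'\in M$. As $N$ is a model, $\chi(e,\bar c,b')$ holds for some tuple $\bar c$ from $D\cap N\subseteq M$. Thus $e\in\acl(M)=M$, a contradiction.
\end{proof}

\begin{corollary}[{cf.\ \cite[Fact 2.4]{S}}]\label{finite}
If there is a weakly minimal set, then every element has finite $\SU$-rank.
\end{corollary}

\begin{proof}
Let $D$ be weakly minimal over $A_0$, and let $a$ be any element. Replacing $a$ by a conjugate, we may assume $a\ind A_0$. The set
\[
A=\{e\in\acl(A_0a)\mid \SU(e/A_0)<\omega\}
\]
contains $A_0$ and is algebraically closed. It is enough to show that $a\in A$.

If $a\notin A$, Lemma \ref{cover} gives $e\in\acl(A_0a)\setminus A$ and a set $Y\ni e$ defined over some element $d\in A$. Let $b$ witness $(*)$, and take $e'\equiv_{A_0d}e$ with $e'\ind_{A_0d}b$. Since $e'\in Y$, it is algebraic over $b$ and finitely many elements of $D$. Therefore $\SU(e/A_0d)=\SU(e'/A_0db)<\omega$. Since $\SU(d/A_0)<\omega$, Fact \ref{lascar} gives $e\in A$, a contradiction.
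\end{proof}

\section{Strict sequences}

This section contains the construction. We do not assume unidimensionality here. Instead we assume that $T$ is imaginary, that $T^{eq}$ eliminates $\exists^\infty$, and that there is \emph{no} weakly minimal set.

\begin{definition}\em
A sequence $(b_i\mid i\in I)$, indexed by a linear order, is \emph{strict over $A$} if $b_i\notin\acl(A\cup\{b_j\mid j<i\})$ for all $i\in I$. We omit $A$ when it is empty.
\end{definition}

For a fixed order and fixed sorts, strictness is expressed by a partial type. It also passes to subsequences.

\begin{lemma}\label{split}
Let $X$ be an infinite $A$-definable set. Then there is a sequence $(c_1,\dots,c_k,d,e)$, with $k\geq0$, that is strict over $A$ and satisfies $e\in X$ and $d\in\acl(Ac_1\dots c_ke)$.
\end{lemma}

\begin{proof}
As $X$ is not weakly minimal, the type over $A$ of some element of $X$ has a non-algebraic forking extension $r\in S(B)$. Take $d$ and $c_1,\dots,c_n$ as in Fact \ref{cb}. Let $k<n$ be largest with $d\notin\acl(Ac_1\dots c_k)$, and put $e=c_{k+1}$. Each $c_i$ lies outside $\acl(Bc_1\dots c_{i-1})$, and this set contains $A$ and $d$. So the sequence is strict over $A$.
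\end{proof}

Fix a variable $x$ of an infinite real sort. By a \emph{function} we mean a $\emptyset$-definable function from that whole sort to some sort of $\CC^{eq}$.

\begin{definition}\em
1) A \emph{condition} is a formula $\theta(x_1,\dots,x_n)\in L$, together with its ordered list of variables, such that $x_n$ is $x$ and some strict sequence satisfies $\theta$.

\noindent 2) A condition $\theta'$ \emph{extends} $\theta$ if the list of $\theta$ is a subsequence of the list of $\theta'$ and $\theta'$ implies $\theta$.

\noindent 3) A function $f$ \emph{marks} the variable $x_i$ of $\theta$ if $b_i\in\acl(b_1\dots b_{i-1}f(b_n))$ for every solution $(b_1,\dots,b_n)$ of $\theta$.
\end{definition}

A variable marked by $f$ stays marked in every extension.

\begin{lemma}\label{insert}
Let $\theta$ be a condition and $f$ a function. Then $\theta$ has an extension $\theta'$ such that either $\theta'$ implies that $f(x)$ lies in some finite $\emptyset$-definable set, or $f$ marks a variable of $\theta'$ that is not in the list of $\theta$.
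\end{lemma}

\begin{proof}
Let $(b_1,\dots,b_n)$ be a strict solution of $\theta(x_1,\dots,x_n)$ and put $e=f(b_n)$. If $e\in\acl(\emptyset)$, add to $\theta$ a formula witnessing this. Otherwise let $m\geq1$ be least with $e\in\acl(b_1\dots b_m)$, and let $\chi(u,x_1,\dots,x_m)$ be a witness that is algebraic in $u$. Put $A=\{b_1,\dots,b_{m-1}\}$. Using elimination of $\exists^\infty$, define formulas $\psi_i(u,x_1,\dots,x_i)\in L$, for $i=n,n-1,\dots,m$, by
\begin{align*}
\psi_n&\ =\ \theta(x_1,\dots,x_n)\wedge u=f(x_n)\wedge\chi(u,x_1,\dots,x_m),\\
\psi_{i-1}&\ =\ \exists^\infty x_i\,\psi_i\qquad(m<i\leq n).
\end{align*}
Note that $\psi_m$ implies $\chi$. For $i>m$ we have $b_i\notin\acl(b_1\dots b_{i-1})=\acl(eb_1\dots b_{i-1})$. So, by downward induction, $\psi_i(e,b_1,\dots,b_i)$ holds for $m\leq i\leq n$. Hence the $A$-definable set
\[
X=\{u\mid\ \models\exists x_m\,\psi_m(u,b_1,\dots,b_{m-1},x_m)\}
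\]
contains $e$. Since $e\notin\acl(A)$, it is infinite.

By Lemma \ref{split} there is a sequence $(\bar c,d,e')$, strict over $A$, with $e'\in X$ and $d\in\acl(A\bar ce')$. We build a new solution of $\theta$ on which $f$ takes the value $e'$. Put $b'_i=b_i$ for $i<m$, and choose $b'_m$ such that $\psi_m(e',b'_1,\dots,b'_m)$ holds. Then $e'\in\acl(Ab'_m)$, whereas $e'\notin\acl(A\bar cd)$. It follows that $b'_m\notin\acl(A\bar cd)$.

Now choose $b'_{m+1},\dots,b'_n$ in turn. At step $i$ we know that $\psi_{i-1}(e',b'_1,\dots,b'_{i-1})$ holds, so $\psi_i(e',b'_1,\dots,b'_{i-1},x_i)$ has infinitely many solutions. Let $b'_i$ be one outside $\acl(\bar cdb'_1\dots b'_{i-1})$. At the end $(b'_1,\dots,b'_n)$ satisfies $\theta$, we have $f(b'_n)=e'$, and the sequence
\[
(b'_1,\dots,b'_{m-1},\ \bar c,\ d,\ b'_m,\dots,b'_n)
\]
is strict. Insert new variables $\bar z,y$ for $\bar c,d$ just before $x_m$. Let $\theta'$ be the conjunction of $\theta$ with $\eta(y,x_1,\dots,x_{m-1},\bar z,f(x))$, where $\eta$ is algebraic in $y$ and witnesses $d\in\acl(A\bar ce')$. The displayed sequence satisfies $\theta'$, and $f$ marks $y$.
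\end{proof}

The following theorem is a form of \cite[Proposition 5.4]{S5}, which is proved there with the machinery of \cite{S}.

\begin{theorem}\label{generic}
Let $T$ be a countable imaginary simple theory such that $T^{eq}$ eliminates $\exists^\infty$ and has no weakly minimal set. Then there is $a\notin\acl(\emptyset)$ such that no element of $\acl(a)\setminus\acl(\emptyset)$ has finite $\SU$-rank over $\emptyset$.
\end{theorem}

\begin{proof}
List the functions as $(f_j\mid j<\omega)$, each occurring infinitely often. Let $\theta_0$ be the condition $x=x$, and obtain $\theta_{j+1}$ by applying Lemma \ref{insert} to $\theta_j$ and $f_j$. The union $I$ of the lists of variables is a linear order. By compactness, some strict sequence $(b_v\mid v\in I)$ satisfies all the $\theta_j$. Put $a=b_x$. Strictness gives $a\notin\acl(\emptyset)$.

Suppose $e\in\acl(a)\setminus\acl(\emptyset)$ has finite rank. The code of the finite set of conjugates of $e$ over $a$ is also non-algebraic, and it has finite rank by Fact \ref{lascar}. So we may assume $e\in\dcl(a)$. Then $e$ is interdefinable with the class of $a$ under a $\emptyset$-definable equivalence relation, so we may assume $e=f(a)$ for a function $f$.

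Since $e\notin\acl(\emptyset)$, the second alternative of Lemma \ref{insert} holds at every stage $j$ with $f_j=f$. Thus $f$ marks infinitely many variables. Take any $k$ of them, $v_1<\dots<v_k$. Put $B_i=\{b_v\mid v<v_i\}$ for $1\leq i\leq k$, and $B_{k+1}=\{b_v\mid v\in I\}$. For each $i\leq k$, the element $b_{v_i}$ of $B_{i+1}$ lies in $\acl(B_ie)\setminus\acl(B_i)$, so $\tp(e/B_{i+1})$ forks over $B_i$. Hence $\SU(e)\geq k$ for every $k$, a contradiction.
\end{proof}

\section{Main Result}

We now play Theorem \ref{generic} against unidimensionality.

\begin{theorem}[{Shami \cite{S}}]
Every countable unidimensional simple theory that eliminates hyperimaginaries is supersimple. In fact, all its types in finitely many variables have finite $\SU$-rank.
\end{theorem}

\begin{proof}
By Remark \ref{eq} the theory is unidimensional in $\CC^{eq}$, so Section 3 applies. By Corollary \ref{finite} it suffices to find a weakly minimal set. Suppose there is none. By Corollary \ref{infty} we may apply Theorem \ref{generic}; let $a$ be the element it provides.

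Apply Lemma \ref{internal} to $a$, with $A=\emptyset$ and with $q$ a type of rank 1. We obtain $e\in\acl(a)\setminus\acl(\emptyset)$, a set $B$ independent from $e$, and elements $c_1,\dots,c_n$ of rank at most 1 over $B$ with $e\in\dcl(Bc_1\dots c_n)$. Then
\[
\SU(e)=\SU(e/B)\leq\SU(c_1\dots c_n/B)<\omega,
\]
contrary to the choice of $a$.
\end{proof}

\begin{remark}\em
Elimination of hyperimaginaries enters only through Fact \ref{cb}. Countability enters only through the enumeration of functions in Theorem \ref{generic}. The argument does not settle the uncountable case, for which partial results are given in \cite{S4,S5}.
\end{remark}

\begin{thebibliography}{BPV}

\bibitem[A]{A} H. Adler, \emph{Explanation of independence}, dissertation, 2005, arXiv:math/0511616.

\bibitem[BPV]{BPV} I. Ben-Yaacov, A. Pillay and E. Vassiliev, Lovely pairs of models, \emph{Ann. Pure Appl. Logic} 122 (2003), 235--261.

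\bibitem[EO]{EO} C. Ealy and A. Onshuus, Characterizing rosy theories, \emph{J. Symbolic Logic} 72 (2007), 919--940.

\bibitem[H0]{H0} E. Hrushovski, Countable unidimensional stable theories are superstable, unpublished note, as described in \cite{S}.

\bibitem[H1]{H1} E. Hrushovski, Unidimensional theories are superstable, \emph{Ann. Pure Appl. Logic} 50 (1990), 117--138.

\bibitem[HKP]{HKP} B. Hart, B. Kim and A. Pillay, Coordinatisation and canonical bases in simple theories, \emph{J. Symbolic Logic} 65 (2000), 293--309.

\bibitem[P]{P} A. Pillay, On countable simple unidimensional theories, \emph{J. Symbolic Logic} 68 (2003), 1377--1384.

\bibitem[S]{S} Z. Shami, Countable imaginary simple unidimensional theories, arXiv:0909.4946. Published as: Countable hypersimple unidimensional theories, \emph{J. London Math. Soc.} 83 (2011). Numbering follows the arXiv version.

\bibitem[S1]{S1} Z. Shami, Coordinatisation by binding groups and unidimensionality in simple theories, \emph{J. Symbolic Logic} 69 (2004), 1221--1242.

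\bibitem[S2]{S2} Z. Shami, On analyzability in the forking topology for simple theories, \emph{Ann. Pure Appl. Logic} 142 (2006).

\bibitem[S3]{S3} Z. Shami, A model theoretic Baire category theorem for simple theories and its applications, arXiv:0912.2591.

\bibitem[S4]{S4} Z. Shami, On uncountable hypersimple unidimensional theories, arXiv:1311.2225.

\bibitem[S5]{S5} Z. Shami, Supersimplicity and countable reducts of a unidimensional hypersimple theory, \emph{Fund. Math.} 239 (2017), arXiv:1604.00879. Numbering follows the arXiv version.

\bibitem[W]{W} F. O. Wagner, \emph{Simple Theories}, Kluwer, Dordrecht, 2000.

\end{thebibliography}

\end{document}
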